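\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{\bf Fast decaying solutions for supercritical Schr\"odinger and Lane--Emden equations with large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract }
We study positive solutions of
$$
\Delta u-\mu V(x)u+\kappa u\Delta u^2+u^p=0,\qquad \kappa\ge0,
$$
in dimension $N\ge3$ for large exponents $p$, with no symmetry assumption. In $\R^N$, let $V\ge0$ be a nonzero smooth potential with compact, mildly regular support. For almost every large $\mu$ we obtain a solution with fast decay $O(|x|^{2-N})$, for all $p$ outside a set whose measure in $[P,\infty)$ is $O(P^{-m})$ for every $m$. So the nonexistence of such solutions beyond $p=\frac{3N+2}{N-2}$, which holds for small $\mu$, fails for large $\mu$. For the same kind of exponents we solve the Dirichlet problem for $\Delta u+u^p=0$ in a generic bounded domain with a hole of any size, and we find a fast decaying solution in a generic exterior domain. The solutions have a ridge along a level hypersurface of a harmonic function.

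\medskip
{\small{\bf Keywords}\quad Quasilinear Schr\"odinger equations; Supercritical exponents; Fast decaying solutions; Domains with holes}

{\small{\bf MSC}\quad 35J61; 35B25; 35Q55}

\section{Introduction}

The equation
$$
i\partial_t\psi=-\Delta\psi+W(x)\psi-\kappa(\Delta|\psi|^2)\psi-|\psi|^{p-1}\psi
$$
describes superfluid films and self-trapped electrons on lattices when $\kappa>0$ \cite{Ku,BEPZ}. For $\kappa=0$ it is the usual nonlinear Schr\"odinger equation. A standing wave $\psi=e^{-iEt}u(x)$, with $W-E=\mu V$, corresponds to a solution of
\begin{equation}\label{S}
\begin{cases}
\Delta u-\mu V(x)u+\kappa u\Delta u^2+u^p=0,\quad x\in\R^N;\\
u>0,\qquad u(x)\to0\ \mbox{ as }|x|\to\infty.
\end{cases}
\end{equation}
Throughout, $N\ge3$. A solution is \emph{fast decaying} if $u=O(|x|^{2-N})$. Such a solution has finite energy.

For $\kappa>0$, variational methods apply below the exponent $\frac{3N+2}{N-2}$ \cite{LWW,CJ}. Cheng and Wei \cite{CW} studied (\ref{S}) for $p>\frac{N+2}{N-2}$ and decaying $V$, using the method that D\'avila, del Pino, Musso and Wei \cite{DPMW1} developed for $\kappa=0$. They constructed solutions with the slow decay $|x|^{-2/(p-1)}$, which have infinite energy. They obtained a fast decaying solution for small $\mu$ and $p<\frac{3N+2}{N-2}$. For $p\ge\frac{3N+2}{N-2}$ the Pohozaev identity excludes fast decay when $V=0$, and Cheng and Wei asked whether this remains true in the presence of a potential.

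The same difficulty is familiar for the Lane--Emden problem
\begin{equation}\label{LE}
\Delta u+u^p=0,\quad u>0\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,
\end{equation}
where an obstacle takes the place of the potential. In any exterior domain there are slow decaying solutions for all $p>\frac{N+2}{N-2}$, while the fast decaying solution found in \cite{DPMW2} requires $p$ to be close to $\frac{N+2}{N-2}$. In a bounded domain, nontrivial homology gives a solution at the critical exponent \cite{BC}. Rabinowitz asked whether topology also suffices above it (see \cite{Br}). Passaseo \cite{Pa} showed that it does not, by examples with connected boundary.

This leaves the basic case of a domain with a hole, that is, with disconnected boundary. An annulus carries a solution for every $p$ \cite{KW}. The other results known to us assume a small hole \cite{PW,PFM}, a large and nearly radial annulus \cite{BCGP}, a symmetry \cite{CFP}, or an exponent near the critical one. We know of no existence theorem for a fixed domain of general shape and $p$ far above the critical exponent.

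In this paper we treat both problems by taking $1/p$ as the small parameter. Let $\Omega\subset\R^N$ be a connected open set whose boundary is smooth and compact, possibly empty. Let $\kappa\ge0$ and $0\le V\in C_c^\infty(\Omega)$, and consider
\begin{equation}\label{P}
\begin{cases}
\Delta u-V(x)u+\kappa u\Delta u^2+u^p=0,\quad u>0\ \mbox{ in }\Omega;\\
u=0\ \mbox{ on }\partial\Omega,\qquad u=O(|x|^{2-N})\ \mbox{ as }|x|\to\infty.
\end{cases}
\end{equation}
Conditions at infinity are void if $\Omega$ is bounded. As in \cite{LWW,CJ}, put $g(u)=\sqrt{1+2\kappa u^2}$ and $v=G(u)=\int_0^ug$. The equation becomes
\begin{equation}\label{Pv}
\Delta v-V(x)h(v)+f(v)=0,\qquad h(v)=\frac{u}{g(u)},\quad f(v)=\frac{u_+^p}{g(u)}.
\end{equation}
The function $h$ is smooth and odd, and $h'=g(u)^{-4}>0$.

As $p\to\infty$, the term $f(v)$ disappears below the level $G(1)$ and acts as a reflecting wall at that level. This suggests the limit problem
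\begin{equation}\label{lim}
\begin{cases}
v_\infty=G(1)-|\zeta|,\qquad \Gamma=\{\zeta=0\};\\
\Delta v_\infty=Vh(v_\infty)\ \mbox{ in }\Omega\setminus\Gamma;\\
v_\infty=0\ \mbox{ on }\partial\Omega,\qquad v_\infty\to0\ \mbox{ at infinity}.
\end{cases}
\end{equation}
We call $\zeta\in C^\infty(\overline\Omega)$ a \emph{regular solution} of (\ref{lim}) if $\Gamma$ is nonempty and disjoint from $\supp V$, and $\nabla\zeta\ne0$ on $\Gamma$. Then $\Gamma$ is a compact hypersurface, and $\zeta$ is harmonic near it.

We call a set $\mathcal R\subset(1,\infty)$ \emph{thin} if, for every $m$, the outer Lebesgue measure of $\mathcal R\cap[P,\infty)$ is $O(P^{-m})$ as $P\to\infty$. In particular a thin set has finite measure.

Our first result passes from the limit problem to finite $p$. It needs no nondegeneracy hypothesis on the linearized problem.

\begin{theorem}\label{T1}
Suppose that (\ref{lim}) has a regular solution. Then for all $p$ outside a thin set, problem (\ref{P}) has a classical solution $u_p$ with
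$$
\sup_\Omega|G(u_p)-v_\infty|\le p^{-1/2}.
$$
\end{theorem}

The next theorem answers the question of Cheng and Wei in the negative. Nonexistence fails for essentially every compactly supported potential, once the potential is strong enough.

\begin{theorem}\label{T2}
Let $\kappa\ge0$ and $0\le V\in C_c^\infty(\R^N)$, $V\not\equiv0$. Assume that the set $\{V>0\}$ has positive upper density at each point of $\supp V$, as is the case if it is a Lipschitz open set. Then there are $\mu_0,\mu_1>0$ such that
\begin{itemize}
\item[{\rm(1).}] if $0<\mu<\mu_0$, problem (\ref{S}) has no fast decaying solution for any $p\ge\frac{3N+2}{N-2}$;
\item[{\rm(2).}] for almost every $\mu>\mu_1$, problem (\ref{S}) has a fast decaying solution for all $p$ outside a thin set.
\end{itemize}
\end{theorem}

Part (1) is a routine consequence of the Pohozaev identity, included for contrast. For $\kappa=0$ and $\inf V>0$, supercritical solutions were obtained in the semiclassical limit in \cite{AMN,WWY}. Those results assume radial symmetry, or the existence of a nondegenerate stationary hypersurface for a weighted area. Neither is assumed here.

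For the last result, let $\Omega$ be an exterior domain, or a bounded domain with disconnected boundary. Split $\partial\Omega$ into disjoint closed sets $\Sigma_0$ and $\Sigma_1$, with $\Sigma_1\ne\emptyset$, and with $\Sigma_0\neq\emptyset$ if $\Omega$ is bounded. Let $U$ be the capacitary potential:
$$
\Delta U=0\ \mbox{ in }\Omega,\qquad U=1\ \mbox{ on }\Sigma_1,\qquad U=0\ \mbox{ on }\Sigma_0\mbox{ and at infinity}.
$$

\begin{theorem}\label{T3}
In this setting the following hold.
\begin{itemize}
\item[{\rm(1).}] Suppose that $\frac12$ is a regular value of $U$. Then for all $p$ outside a thin set, problem (\ref{LE}) has a solution $u_p$, which is fast decaying if $\Omega$ is unbounded. Moreover $u_p\to2\min\{U,1-U\}$ uniformly as $p\to\infty$.
\item[{\rm(2).}] The hypothesis of {\rm(1)} holds if $\Omega=D_0\setminus\overline{D_1}$ and $\Sigma_1=\partial D_1$, where $D_1\Subset D_0$ are star-shaped about the same point. The case $D_0=\R^N$ is allowed.
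\item[{\rm(3).}] For arbitrary $\Omega$, the hypothesis holds in $\Omega_r=\{x\in\Omega:\operatorname{dist}(x,\Sigma_1)>r\}$ for almost every small $r>0$. Hence it holds for an open and dense set of smooth domains.
\end{itemize}
\end{theorem}

\begin{remark}
Different splittings give different limits, up to exchanging $U$ and $1-U$. So a generic bounded or exterior domain with $k$ holes carries at least $2^k-1$ solutions of finite energy, for all $p$ outside a thin set.
\end{remark}

\begin{remark}
A thin set may contain a long initial interval. Thus we say nothing about a prescribed exponent such as $p=\frac{3N+2}{N-2}$. We also do not know whether solutions exist for all large $p$, or when $\frac12$ is a critical value of $U$. The exceptional exponents come from eigenvalues of the linearized operator that cross zero as $p$ increases.
\end{remark}

Several ideas in the proof have earlier sources. Grossi \cite{Gr} identified the limit of the radial solution in an annulus as $p\to\infty$, together with its one-dimensional Liouville profile; see also \cite{BGNT}. The closest work without symmetry is by Kowalczyk, Pistoia and Vaira \cite{KPV}. For the Liouville equation in doubly connected planar domains, they constructed solutions concentrating on a curve determined by a free boundary problem of the type (\ref{lim}). Boundary layers with the same profile appear in \cite{PPV}. The treatment of resonance by approximations of arbitrarily high order and by differentiating eigenvalues is due to Malchiodi and Montenegro \cite{MM}.

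The main difficulty here is that the linearized profile equation has both a negative eigenvalue and a bounded zero mode. The first produces many small eigenvalues. The second couples the layer to the whole domain. We use the harmonic function $\zeta$ itself as the normal coordinate, so that the profile is the same at all points of $\Gamma$. A cancellation, (\ref{cancel}) below, then shows that the zero mode cannot by itself produce a very small eigenvalue. It follows that all such eigenvalues cross zero in the same direction and at a definite speed.

We write $\langle x\rangle=(1+|x|^2)^{1/2}$. The letters $C,c$ denote positive constants independent of $p$, and $p$ is always large. The space $H$ is the completion of $C_c^\infty(\Omega)$ for the norm $\|\phi\|=\|\nabla\phi\|_{L^2}$. We fix an even cutoff $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$.

\section{Proof of Theorem \ref{T1}}

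We first construct an approximate solution of any prescribed accuracy. We then invert the linearized operator for most $p$, and conclude by the contraction principle. We use the norms
$$
\|\phi\|_*=\sup_\Omega\,\langle x\rangle^{N-2}|\phi|,\qquad \|F\|_{**}=\sup_\Omega\,\langle x\rangle^{N+1}|F|.
$$

\medskip
{\bf Parameters and coordinates}

Put
$$
\lambda=p^{\frac1{p+1}},\qquad \e=\frac{\lambda g(\lambda)}p,\qquad b=G(\lambda).
$$
Then $1/p\le\e\le C/p$, and
\begin{equation}\label{par}
|\lambda-1|+\Big|p\frac{d\lambda}{dp}\Big|+\Big|\frac p\e\frac{d\e}{dp}+1\Big|\le C\frac{\log p}p.
\end{equation}
With $u=G^{-1}(b+\e w)$ and $|\e w|$ small, these choices give
\begin{equation}\label{F}
\mathcal F(w):=\e f(b+\e w)=\frac{g(\lambda)}{g(u)}\Big(\frac u\lambda\Big)^{\lambda g(\lambda)/\e}
=\exp\big(w+\e wQ_1(\e w,\lambda)+\e w^2Q_2(\e w,\lambda)\big),
\end{equation}
where $Q_1,Q_2$ are smooth. So $\mathcal F$ has an expansion $e^w(1+\sum_{j\ge1}\e^jP_j(w))$, with polynomials $P_j$ depending smoothly on $\lambda$. In all expansions we treat $\e$ and $\lambda$ as independent parameters near $0$ and $1$.

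The function $\log G^{-1}$ is concave on $(0,\infty)$. Hence $(u_+/\lambda)^p\le e^{(v-b)/\e}$ for $u=G^{-1}(v)$. Since also $u_+\le v_+$ and $\lambda^p\le p$, we get, for any fixed $C_0$,
\begin{equation}\label{fb}
|f^{(i)}(v)|\le Cp^{1+i}\,v_+^4\,e^{(v-b)/(2\e)}\qquad\mbox{for }v\le b+C_0\e,\quad i=0,1,2.
\end{equation}

Let $\iota=\operatorname{sign}\zeta$. It is locally constant near $\supp V$, near $\partial\Omega$ and near infinity. Consider
$$
\Delta\zeta_\lambda=Vh(\zeta_\lambda-\iota b)\ \mbox{ in }\Omega,\qquad \zeta_\lambda=\iota b\ \mbox{ on }\partial\Omega\mbox{ and at infinity}.
$$
For $\lambda=1$ this is solved by $\zeta$, and the linearization $-\Delta+Vh'(v_\infty)$ is coercive on $H$. The implicit function theorem gives a smooth family $\zeta_\lambda$ for $\lambda$ near $1$. Each $\zeta_\lambda$ is a regular solution of (\ref{lim}) with $b$ in place of $G(1)$. We put
$$
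v_0=b-|\zeta_\lambda|,\qquad \Omega^\pm=\{\pm\zeta_\lambda>0\},
$$
and identify $\{\zeta_\lambda=0\}$ with $\Gamma$ by the nearest point projection.

The flow of $\nabla\zeta_\lambda/|\nabla\zeta_\lambda|^2$ defines orthogonal coordinates $(y,t)\in\Gamma\times(-3\delta,3\delta)$ with $t=\zeta_\lambda$. Here $\delta>0$ is fixed so small that this region stays away from $\supp V\cup\partial\Omega$. Let $\rho=|\nabla\zeta_\lambda|^{-2}$. Since $\zeta_\lambda$ is harmonic there, the measure $d\sigma=|\nabla\zeta_\lambda|\,dA$ on a level set does not depend on $t$. Therefore
\begin{equation}\label{coord}
dx=\rho\,dt\,d\sigma,\qquad \rho|\nabla\phi|^2=\phi_t^2+\gamma(\nabla_y\phi,\nabla_y\phi),\qquad \rho\Delta=\partial_t^2+\mathcal B(t).
\end{equation}
Here $\gamma=\gamma(y,t)$ is a smooth positive definite form, and $\mathcal B(t)=\operatorname{div}_\sigma(\gamma\nabla_y\,\cdot)$. We write $\rho_0=\rho(y,0)$ and $\rho_1=\rho_t(y,0)$.

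The profile of the layer is described by
$$
\Phi(z)=\tfrac12\sech^2\tfrac z2,\qquad Y(z)=\tanh\tfrac z2,\qquad \hat Y(z)=zY-2,\qquad Z(z)=\sech\tfrac z2.
$$
They satisfy $(\log\Phi)'=-Y$, $Y'=\Phi$, $Z^2=2\Phi=1-Y^2$, and
\begin{equation}\label{odes}
Y''+\Phi Y=0,\qquad \hat Y''+\Phi\hat Y=0,\qquad Z''+\Phi Z=\tfrac14Z.
\end{equation}
From $\int_\R\Phi=2$ and $\int_\R\Phi^2=\frac23$ we obtain
\begin{equation}\label{vir}
\int_\R(2\Phi+z\Phi')Z^2=2,\qquad \int_\R(2\Phi+z\Phi')Y^2=\int_\R(2\Phi+z\Phi')YZ=0.
\end{equation}

\medskip
{\bf The approximate solution}

Away from $\Gamma$ we seek a formal series $\sum_{j\ge0}\e^jv_j$ solving $\Delta v=Vh(v)$. Each $v_j$ is to be smooth up to $\Gamma$ from either side, with restrictions $v_j^\pm$ to $\Omega^\pm$. For $j\ge1$ this means
\begin{equation}\label{out}
\Delta v_j-Vh'(v_0)v_j=F_j\ \mbox{ in }\Omega^\pm,\qquad v_j=0\ \mbox{ on }\partial\Omega\mbox{ and at infinity},
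\end{equation}
where $F_j$ is smooth, is supported in $\supp V$, and is determined by $v_0,\dots,v_{j-1}$.

\begin{lemma}\label{trans}
Given $F_j$ and $k_1,k_2\in C^\infty(\Gamma)$, problem (\ref{out}) has a solution with
$$
v_j^++v_j^-=k_1,\qquad \partial_tv_j^++\partial_tv_j^-=k_2\qquad\mbox{on }\Gamma.
$$
It satisfies $v_j=O(|x|^{2-N})$, and it depends smoothly on $\lambda$ if the data do.
\end{lemma}

\begin{proof}
By (\ref{coord}) and Borel's lemma there is a smooth $\omega$, supported near $\Gamma$, such that $\omega=k_1$ and $\omega_t=k_2$ on $\Gamma$, and $\Delta\omega$ vanishes to infinite order on $\Gamma$. Look for $v_j^+=-\eta$ and $v_j^-=\eta+\omega$, with $\eta$ smooth on $\overline\Omega$. The resulting equation prescribes $\Delta\eta-Vh'(v_0)\eta$ as a smooth function with compact support. By coercivity it has a solution in $H$, which is smooth and is harmonic near infinity.
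\end{proof}

Near $\Gamma$ we put $s=t/\e$ and $v=b+\e w(y,s)$. Then $\e\rho(\Delta v+f(v))$ equals the left side of
\begin{equation}\label{in}
w_{ss}+\e^2\mathcal B(\e s)w+\rho(y,\e s)\mathcal F(w)=0.
\end{equation}
We seek $w=\sum_{j\ge0}\e^jw_j$. At order zero, for any $\xi\in C^\infty(\Gamma)$, we may take
$$
w_0=\log\Phi(z)-\log\rho_0(y),\qquad z=s-\xi(y).
$$
From now on $\Phi,Y,\hat Y,Z$ are evaluated at this $z$. Define $\Phi_j(y,z)$ by the formal expansion
$$
\rho(y,\e s)\mathcal F'(w)=\Phi+\e\Phi_1+\e^2\Phi_2+\cdots.
$$

The Taylor expansion of $\e^{-1}(\sum_j\e^jv_j^\pm(y,\e s)-b)$ is $\sum_j\e^jS_j^\pm$, where
$$
S_j^\pm(y,s)=\sum_{i=0}^{j+1}\frac{s^i}{i!}\,\partial_t^iv^\pm_{j+1-i}(y,0).
$$
We write $w\simeq S^\pm$ if $w-S^\pm$ and all its derivatives in $y,s,\lambda$ are $O(e^{-\theta|s|})$ as $s\to\pm\infty$, for every $\theta<1$.

\begin{lemma}\label{formal}
There are $\xi$, $v_j$ and $w_j$, smooth in $\lambda$, such that (\ref{out}) and (\ref{in}) hold at every order in $\e$, and $w_j\simeq S_j^\pm$ for all $j\ge0$. Moreover
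\begin{equation}\label{cancel}
\int_\R\Phi_1(y,z)Y(z)^2\,dz=0\qquad\mbox{for all }y\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1. The matching conditions.}
Since $\log\Phi=-|z|+\log2+O(e^{-|z|})$, the condition $w_0\simeq S_0^\pm$ says that
\begin{equation}\label{M0}
v_1^\pm=\log(2/\rho_0)\pm\xi\qquad\mbox{on }\Gamma.
\end{equation}
At order $j\ge1$, equation (\ref{in}) reads
\begin{equation}\label{inj}
\partial_s^2w_j+\Phi w_j=R_j:=-\sum_{i=0}^{j-2}\frac{s^i}{i!}\mathcal B^{(i)}(0)w_{j-2-i}-\Phi\,\Pi_j,
\end{equation}
where $\Pi_j$ is a polynomial in $s,w_0,\dots,w_{j-1}$ with smooth coefficients.

Suppose that $w_i\simeq S_i^\pm$ for $i<j$. Let $\check S_j^\pm$ collect the terms of $S_j^\pm$ of degree at least two in $s$. It involves only $v_0,\dots,v_{j-1}$. These functions are harmonic near $\Gamma$ on each side, so (\ref{coord}) gives $R_j\simeq\partial_s^2\check S_j^\pm$.

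Let $w_j^*$ solve (\ref{inj}) with zero Cauchy data at $z=0$. By variation of constants it has polynomial growth, so $\Phi w_j^*\simeq0$. Integrating twice,
$$
w_j^*\simeq\check S_j^\pm+l_j^\pm(y)s+m_j^\pm(y)
$$
for some smooth functions $l_j^\pm$ and $m_j^\pm$. The general solution of (\ref{inj}) is $w_j=w_j^*+\alpha_j(y)Y+\beta_j(y)\hat Y$. We have $Y\simeq\pm1$ and $\hat Y\simeq\pm(s-\xi)-2$. So $w_j\simeq S_j^\pm$ is equivalent to
\begin{equation}\label{Mj}
\partial_tv_j^\pm=l_j^\pm\pm\beta_j,\qquad v_{j+1}^\pm=m_j^\pm\pm\alpha_j-(2\pm\xi)\beta_j\qquad\mbox{on }\Gamma.
\end{equation}
The first pair of equations can be solved for $\beta_j$ exactly when
\begin{equation}\label{Sj}
\partial_tv_j^++\partial_tv_j^-=\ell_j:=l_j^++l_j^-.
\end{equation}
The second pair can then be solved for $\alpha_j$ exactly when
\begin{equation}\label{Dj}
v_{j+1}^++v_{j+1}^-=m_j^++m_j^--4\beta_j.
\end{equation}
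Integration by parts against $Y$ shows that adding a function $R\simeq0$ to $R_j$ adds $\int_\R RY\,ds$ to $\ell_j$.

{\bf Step 2. The first order.}
We have $R_1=-\Phi\,(P_1(w_0)+s\rho_1/\rho_0)$. Since $w_0$ is even in $z$ and $\Phi Y=-\Phi'$,
$$
\ell_1=\int_\R R_1Y\,ds=-2\rho_1/\rho_0.
$$
This does not depend on $\xi$. So Lemma \ref{trans} gives $v_1$ satisfying (\ref{Sj}) with $j=1$ and $v_1^++v_1^-=2\log(2/\rho_0)$. Then (\ref{M0}) determines $\xi$.

Let $w_1$ be any solution of (\ref{inj}) with $j=1$. Then
$$
\Phi_1=\Phi\,\big(w_1+P_1(w_0)+P_1'(w_0)+s\rho_1/\rho_0\big).
$$
Differentiate (\ref{inj}) in $s$ and use $\partial_sw_0=-Y$. This gives
$$
(\partial_s^2+\Phi)\,\partial_sw_1=\Phi_1Y-\Phi\rho_1/\rho_0.
$$
Multiply by $Y$ and integrate. The left side contributes zero, because $\partial_sw_1$ is bounded and $\partial_s^2w_1\to0$. Also $\int_\R\Phi Y=0$. This proves (\ref{cancel}).

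{\bf Step 3. Induction.}
Let $j\ge1$. Suppose that $v_0,\dots,v_j$ and $w_0,\dots,w_{j-1}$ are known and matched, and that (\ref{Sj}) holds. Then $\beta_j$ is determined.

Replacing $w_j$ by $w_j+\alpha(y)Y$ changes $R_{j+1}$ by $-\alpha\Phi_1Y$ if $j\ge2$, and by $-\alpha\Phi_1Y-\frac12\alpha^2\Phi Y^2$ if $j=1$. By (\ref{cancel}) and parity, both changes are orthogonal to $Y$. Hence $\ell_{j+1}$ does not depend on $\alpha_j$.

Lemma \ref{trans} now gives $v_{j+1}$ satisfying (\ref{Dj}), and (\ref{Sj}) with $j+1$ in place of $j$. Finally (\ref{Mj}) determines $\alpha_j$.
\end{proof}

Fix an integer $K\ge4$. From now on constants may depend on $K$. Define
$$
\bar v=\chi(\e^{1/4}s)\Big(b+\e\sum_{j<K}\e^jw_j\Big)+\big(1-\chi(\e^{1/4}s)\big)\sum_{j\le K}\e^jv_j,
$$
where the cutoff is zero outside the coordinate region. Let $\mathcal C=\{|z|<\delta/\e\}$, a collar of $\Gamma$ of fixed width. Put
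$$
\Psi=\Phi+\sum_{1\le j<K}\e^j\Phi_j,\qquad \mathcal W=\frac{\Psi}{\e^2\rho}\ \mbox{ in }\mathcal C,\qquad \mathcal W=0\ \mbox{ in }\Omega\setminus\mathcal C.
$$
Each $\Phi_j$ is $O(e^{-|z|/2})$, together with its derivatives.

\begin{lemma}\label{approx}
We have $\bar v\in H$, $\|\bar v\|_*\le C$, $\bar v\le b+C\e$ and $|\bar v-v_\infty|\le C\log p/p$. The error $E=\Delta\bar v-Vh(\bar v)+f(\bar v)$ satisfies
\begin{equation}\label{err}
\|E\|_{**}+\|f'(\bar v)-\mathcal W\|_{**}\le Cp^{2-K/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $w_0=-|s|+O(1)$ and $w_j=O(\langle s\rangle^{j+1})$, and the second bound also holds for derivatives. Thus $\bar v=v_0+O(\e)$, and the first assertions follow from (\ref{par}).

In the region $|s|\le\e^{-1/4}$, formula (\ref{F}) shows that the Taylor remainders of order $K$ in (\ref{in}) and in $\rho\mathcal F'(w)$ are $O((\e\langle s\rangle^2)^K)=O(\e^{K/2})$. So there $E=O(\e^{K/2-1})$ and $f'(\bar v)-\mathcal W=O(\e^{K/2-2})$.

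In the rest of $\Omega$ we have $\bar v\le b-c\e^{3/4}$. By (\ref{fb}) and $4(N-2)\ge N+1$, the $**$-norms of $f(\bar v)$, $f'(\bar v)$ and $\mathcal W$ there are smaller than any power of $\e$. The outer sum solves $\Delta v=Vh(v)$ up to an error $O(\e^{K+1})$ supported in $\supp V$.

It remains to consider $\e^{-1/4}\le|s|\le2\e^{-1/4}$, where $|t|$ is of order $\e^{3/4}$. By the matching, the $i$-th derivatives of the difference of the two sums are $O(|t|^{K+1-i})$ for $i\le2$. The gluing therefore contributes $O(\e^{3(K-1)/4})$.
\end{proof}

\medskip
{\bf The linear problem}

Let $L=-\Delta+Vh'(\bar v)-\mathcal W$, and let $q$ be its bilinear form on $H$. We write $q(\phi)=q(\phi,\phi)$, and similarly for other forms. In $\mathcal C$ we use the variables $(y,z)$. Let $D$ be the gradient in $y$ at fixed $z$, and let $\iint$ denote the integral over $\Gamma\times\{|z|<\delta/\e\}$ with respect to $d\sigma\,dz$. By (\ref{coord}),
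\begin{equation}\label{q}
q(\phi)=\int_{\Omega\setminus\mathcal C}\big(|\nabla\phi|^2+Vh'(\bar v)\phi^2\big)
+\e\iint\gamma(D\phi-\phi_zD\xi)+\frac1\e\iint(\phi_z^2-\Psi\phi^2),
\end{equation}
and $\gamma=\gamma(y,0)+O(\e\langle z\rangle)$.

We begin with the one-dimensional form $q_0(r)=\int_\R(r'^2-\Phi r^2)$. We consider it on the Hilbert space $\mathcal H$ with norm $|r|_{\mathcal H}^2=\int_\R(r'^2+\Phi r^2)$. Note that
\begin{equation}\label{pt}
r(z)^2\le C\langle z\rangle|r|_{\mathcal H}^2,\qquad q_0(r,Y)=0,\qquad q_0(r,Z)=-\tfrac14\int_\R rZ.
\end{equation}

\begin{lemma}\label{1d}
If $r\in\mathcal H$ and $\int_\R r\Phi Y=\int_\R rZ=0$, then $q_0(r)\ge c|r|_{\mathcal H}^2$.
\end{lemma}

\begin{proof}
In the variable $x=Y(z)\in(-1,1)$, the integrals $\int r'^2$ and $\int\Phi r^2$ become $\frac12\int(1-x^2)r_x^2\,dx$ and $\int r^2dx$. So the Legendre polynomials diagonalize $q_0$ in $\mathcal H$, with eigenvalues $\frac{n(n+1)-2}{n(n+1)+2}$ for $n\ge0$.

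On $Y^\perp=\{\int r\Phi Y=0\}$ the form is therefore positive definite on a subspace of codimension one. This means that it cannot be nonpositive on a plane in $Y^\perp$. Now $Z\in Y^\perp$ and $q_0(Z)<0$. Hence $q_0(r)>0$ for every nonzero $r\in Y^\perp$ with $q_0(r,Z)=0$. The bound is uniform because $q_0$ is represented by the identity plus a compact operator.
\end{proof}

The next lemma is the key point. It shows that an almost null vector of $L$ has a definite component along $Z$.

\begin{lemma}\label{key}
Let $\phi\in H$ satisfy $\frac12\le\|\phi\|\le2$ and $|q(\phi,\varphi)|\le8\e^2\|\varphi\|$ for all $\varphi\in H$. Then
$$
\iint e^{-|z|/4}\phi^2\le C\e,\qquad \iint(2\Phi+z\Phi')\phi^2\ge c\e.
$$
\end{lemma}

\begin{proof}
For each $y$, extend functions of $z$ continuously from $|z|\le\delta/\e$ to $\R$ by constants. Put $[r]^2=\int_\Gamma|r(y,\cdot)|_{\mathcal H}^2\,d\sigma$, and let $|\cdot|_\Gamma$ be the norm of $L^2(\Gamma,d\sigma)$. Let $\tilde Z=\chi(4\e z/\delta)Z$.

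By (\ref{pt}), extending an integral with an exponentially decaying weight to all $z\in\R$ produces an error $O(e^{-c/\e})$. So does replacing $\tilde Z$ by $Z$. We absorb these errors without comment.

{\bf Step 1. Decomposition.}
We have $\iint\phi_z^2\le C\e$ and $\e\iint|D\phi|^2\le C$. With the trace inequality this gives $[\phi]\le C$. Since $q(\phi)=O(\e^2)$, we also have $\iint\Psi\phi^2\le C\e$. As $\Psi-\Phi=O(\e e^{-|z|/2})$, it follows that
$$
[\phi]^2\le C\e.
$$
By (\ref{pt}), this proves the first assertion.

Write
$$
\phi=a(y)\tilde Z+\phi^\perp,\qquad \int_\R\phi^\perp\tilde Z\,dz=0.
$$
Then $\phi^\perp\in H$, and $\phi^\perp=\phi$ outside $\mathcal C$. On $\Gamma\times\R$ write further
$$
\phi^\perp=a_1(y)Y+r,\qquad \int_\R r\Phi Y\,dz=0.
$$
By parity $\int_\R r\tilde Z\,dz=0$. So Lemma \ref{1d} gives $q_0(r)\ge c|r|_{\mathcal H}^2$ for each $y$, when $\e$ is small. Define
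$$
A=|a|_\Gamma+\e|Da|_\Gamma,\qquad
B^2=\int_{\Omega\setminus\mathcal C}(|\nabla\phi|^2+V\phi^2)+\e\iint|D\phi^\perp|^2+\frac1\e[r]^2.
$$
The preceding bounds give
\begin{equation}\label{ap}
A+|a_1|_\Gamma+[r]\le C\e^{1/2},\qquad \|a\tilde Z\|^2\le CA^2/\e\le C,\qquad \|\phi^\perp\|\le C.
\end{equation}

Every component of $\Omega^\pm$ is unbounded, or reaches $\partial\Omega$, or meets $\{V>0\}$. Otherwise $\zeta_\lambda$ would be harmonic in it with zero boundary values. Hence the first term of $B^2$ controls the $L^2$ norm of $\phi$ on $\{z=\delta/\e\}$. By (\ref{pt}), the last term controls that of $r$. Therefore
\begin{equation}\label{a1}
|a_1|_\Gamma\le CB,\qquad [r]\le\e^{1/2}B,\qquad \|\phi^\perp\|^2\le CB^2/\e.
\end{equation}

{\bf Step 2. Coercivity on $\phi^\perp$.}
We have $q_0(\phi^\perp)=q_0(r)$. By (\ref{cancel}) and (\ref{a1}),
$$
\Big|\int_\Gamma\int_\R\Phi_1(a_1Y+r)^2\Big|\le C(|a_1|_\Gamma+[r])[r]\le C\e^{1/2}B^2.
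$$
By (\ref{ap}), the terms $\Phi_j$ with $j\ge2$ contribute $O(\e^2)$ to $q(\phi^\perp)$. Also $\e\iint(\phi_z^\perp)^2=O(\e^2)$. Thus (\ref{q}) yields
\begin{equation}\label{co}
q(\phi^\perp)\ge cB^2-C\e^2.
\end{equation}

{\bf Step 3. The mixed term.}
We claim that
\begin{equation}\label{mix}
|q(a\tilde Z,\phi^\perp)|\le CAB+C\e^2.
\end{equation}
In the last integral of (\ref{q}), the part with $\Phi$ in place of $\Psi$ is exponentially small, by (\ref{odes}) and the orthogonality to $\tilde Z$. The remaining part is at most $C|a|_\Gamma[\phi^\perp]\le CAB$.

The middle integral is
$$
\e\iint\gamma\big(\tilde ZDa-a\tilde Z'D\xi,\ D\phi^\perp-\phi_z^\perp D\xi\big).
$$
Since $\int_\R\tilde ZD\phi^\perp dz=0$, we may replace $\gamma$ by $\gamma-\gamma(y,0)=O(\e\langle z\rangle)$ in the product of $\tilde ZDa$ with $D\phi^\perp$. So the two terms containing $D\phi^\perp$ are at most
$$
C\e(\e|Da|_\Gamma+|a|_\Gamma)\,\e^{-1/2}B\le C\e^{1/2}AB.
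$$
The two terms containing $\phi_z^\perp$ are at most $C\e(|Da|_\Gamma+|a|_\Gamma)[\phi^\perp]\le CAB$. This proves (\ref{mix}).

{\bf Step 4. Conclusion.}
Take $\varphi=\phi^\perp$ in the hypothesis. By (\ref{co}) and (\ref{mix}),
$$
B\le C(A+\e)\le C\e^{1/2}.
$$
In particular $[r]\le C\e$. Next take $\varphi=a\tilde Z$. By (\ref{mix}) we get $q(a\tilde Z)\le C\e$, while (\ref{q}) gives
$$
q(a\tilde Z)\ge c\e|Da|_\Gamma^2-C|a|_\Gamma^2/\e.
$$
Hence $A\le C(|a|_\Gamma+\e)$. Now (\ref{ap}) and (\ref{a1}) give
$$
\tfrac14\le\|\phi\|^2\le C(A^2+B^2)/\e\le C|a|_\Gamma^2/\e+C\e,
$$
so that $|a|_\Gamma^2\ge c\e$. Finally, by (\ref{vir}) and (\ref{ap}),
$$
\iint(2\Phi+z\Phi')\phi^2=2|a|_\Gamma^2+O(\e^{1/2}[r])+O(e^{-c/\e})=2|a|_\Gamma^2+O(\e^{3/2}).\qedhere
$$
\end{proof}

\begin{proposition}\label{gap}
Fix $M\ge3$. For all large $P$ there is a set $\mathcal R_P\subset[P,2P]$ of measure at most $CP^{N+1-M}$ with the following property. If $p\in[P,2P]\setminus\mathcal R_P$ and $\|F\|_{**}<\infty$, then $L\phi=F$ has a unique solution $\phi=\mathcal T(F)\in H$, and
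\begin{equation}\label{inv}
\|\mathcal T(F)\|_*\le Cp^{M+N+1}\|F\|_{**}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1. A fixed collar.}
Let $\tau=\e z=t-\e\xi(y)$. The coordinates $(y,\tau)$ define embeddings $\Theta_{\e,\lambda}:\Gamma\times[-2\delta,2\delta]\to\Omega$, smooth in $(\e,\lambda)$ near $(0,1)$. Put
$$
\Xi(x)=x+\chi(\zeta(x)/\delta)\big(\Theta_{\e,\lambda}\circ\Theta_{0,1}^{-1}(x)-x\big)
$$
in the image of $\Theta_{0,1}$, and $\Xi(x)=x$ elsewhere. This is a diffeomorphism of $\overline\Omega$, close to the identity and smooth in $(\e,\lambda)$. It maps the fixed collar $\mathcal C_0=\Theta_{0,1}(\Gamma\times(-\delta,\delta))$ onto $\mathcal C$, preserving $(y,\tau)$.

Let $\hat q_p(\varphi)=q(\varphi\circ\Xi^{-1})$. This form is $C^1$ in $p$ in the operator norm. It is a compact perturbation of a form that is at least $\frac12\|\varphi\|^2$. Let $\nu_1(p)\le\nu_2(p)\le\cdots$ be its min-max values relative to $\|\varphi\|^2$. Those below $\frac12$ are eigenvalues, and they exhaust the spectrum below $\frac12$.

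For $p\in[P,2P]$ we have $\hat q_p(\varphi)\ge\frac12\|\varphi\|^2-CP^2\int_{\mathcal C_0}\varphi^2$. Cover $\mathcal C_0$ by $O(P^N)$ nonoverlapping cubes of side $c/P$, with $c$ small. By Poincar\'e's inequality, $\hat q_p(\varphi)\ge\frac14\|\varphi\|^2$ whenever $\varphi$ has zero mean on each cube. Therefore
\begin{equation}\label{count}
\nu_j(p)\ge\tfrac14\qquad\mbox{for }j>CP^N,\quad p\in[P,2P].
\end{equation}

{\bf Step 2. Motion of the eigenvalues.}
Suppose that $|\nu_j(p)|\le P^{-2}$. By first-order perturbation theory \cite[Chapter II]{Ka}, $\nu_j$ has one-sided derivatives at $p$. Each equals $(\partial_p\hat q_p)(\varphi)$ for some eigenfunction $\varphi$ of $\nu_j(p)$ with $\|\varphi\|=1$. The function $\phi=\varphi\circ\Xi^{-1}$ satisfies the hypotheses of Lemma \ref{key}.

The term of $\hat q_p$ coming from $\mathcal W$ is
$$
-\int_\Gamma\int_{-\delta}^\delta\e^{-2}\Psi(y,\tau/\e)\,\varphi^2\,d\tau\,d\sigma.
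$$
The measure $d\sigma$ and the coefficients of the other terms are smooth in $(\e,\lambda)$. So (\ref{par}) and Lemma \ref{key} give
$$
p\,(\partial_p\hat q_p)(\varphi)=-\frac1\e\iint(2\Phi+z\Phi')\phi^2+O\Big(\frac{\log p}p\Big)\Big(1+\frac1\e\iint e^{-|z|/4}\phi^2\Big)\le-c.
$$
Thus the continuous function $\nu_j$ decreases at a rate at least $c/P$ while $|\nu_j|\le P^{-2}$. In particular it cannot return to this band after leaving it. The set of $p\in[P,2P]$ with $|\nu_j(p)|\le P^{-M}$ is therefore an interval, possibly empty, of length at most $CP^{1-M}$.

Let $\mathcal R_P$ be the union of these intervals. By (\ref{count}), it has measure at most $CP^{N+1-M}$.

{\bf Step 3. Weighted estimate.}
For $p\notin\mathcal R_P$ the operator $L:H\to H'$ is invertible, and $\phi=L^{-1}F$ satisfies $\|\phi\|\le Cp^M\|F\|_{**}$. Extend $\phi$ and $F$ by zero. By Kato's inequality,
$$
-\Delta|\phi|\le|F|+Cp^2\mathbf 1_{\mathcal C}|\phi|\qquad\mbox{in }\R^N.
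$$
The local maximum principle \cite[Theorem 8.17]{GT}, on balls of radius $1/p$, and Sobolev's inequality give
$$
\|\phi\|_{L^\infty}\le C\big(p^{(N-2)/2}\|\phi\|+\|F\|_{**}\big).
$$
Comparison with the Newtonian potential then gives $\|\phi\|_*\le C(\|F\|_{**}+p^2\|\phi\|_{L^\infty})$. This proves (\ref{inv}).
\end{proof}

\medskip
{\bf The nonlinear problem}

Given $m\ge1$, choose
$$
M=m+N+1,\qquad n=M+N+1,\qquad K=4n+14.
$$
Let $p\in[P,2P]\setminus\mathcal R_P$. The function $v=\bar v+\phi$ solves (\ref{Pv}) if $\phi$ is a fixed point of
$$
\mathcal A(\phi)=\mathcal T\big(E+(f'(\bar v)-\mathcal W)\phi+\mathcal N(\phi)\big),
$$
where
$$
\mathcal N(\phi)=f(\bar v+\phi)-f(\bar v)-f'(\bar v)\phi-V\big[h(\bar v+\phi)-h(\bar v)-h'(\bar v)\phi\big].
$$
We work in $X=\{\phi\in C(\overline\Omega):\|\phi\|_*\le p^{-n-4}\}$. By (\ref{fb}) and Lemma \ref{approx}, $\|f''(\bar v+\phi)\|_{**}\le Cp^3$ for $\phi\in X$. Hence
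$$
\|\mathcal N(\phi_1)-\mathcal N(\phi_2)\|_{**}\le Cp^{-n-1}\|\phi_1-\phi_2\|_*\qquad\mbox{for }\phi_1,\phi_2\in X.
$$
The right side of (\ref{err}) is $Cp^{-2n-5}$. So (\ref{inv}) yields
$$
\|\mathcal A(\phi)\|_*\le Cp^{-n-5},\qquad \|\mathcal A(\phi_1)-\mathcal A(\phi_2)\|_*\le Cp^{-1}\|\phi_1-\phi_2\|_*.
$$
For large $P$, the map $\mathcal A$ is thus a contraction of $X$. Its fixed point gives a solution $v\in H$ of (\ref{Pv}) with $\|v\|_*<\infty$. It is classical by elliptic regularity.

Since $f\ge0$ and $vh(v)\ge0$, testing with the negative part of $v$ gives $v\ge0$. By Lemma \ref{approx}, $|v-v_\infty|\le p^{-1/2}$ for large $P$. So $v\not\equiv0$, and $v>0$ by the strong maximum principle. Then $u_p=G^{-1}(v)\le v$ solves (\ref{P}).

Let $\mathcal R$ be the set of all $p>1$ for which no solution as in Theorem \ref{T1} exists. This set does not depend on $m$. We have shown that, for every $m$ and all large $P$, the outer measure of $\mathcal R\cap[P,2P]$ is at most $C_mP^{-m}$. Summing over dyadic intervals shows that $\mathcal R$ is thin. This proves Theorem \ref{T1}.

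\begin{remark}
For each $p$ obtained above, the contraction argument still works if a sufficiently small positive multiple of $\langle x\rangle^{-3}$ is added to $V$. So fast decaying solutions also occur for strictly positive potentials with $V=o(|x|^{-2})$, the class considered in \cite{CW}.
\end{remark}

\section{Proof of Theorem \ref{T2}}

We first prove (1). A fast decaying solution satisfies $|\nabla u|=O(|x|^{1-N})$, by gradient estimates for $G(u)$. So we may multiply (\ref{S}) by $u$ and by $x\cdot\nabla u$, and integrate. Eliminating $\int u^{p+1}$ gives
\begin{multline*}
\Big(\frac{N-2}2-\frac N{p+1}\Big)\int|\nabla u|^2+\kappa\Big(N-2-\frac{4N}{p+1}\Big)\int u^2|\nabla u|^2\\
+\mu\Big(\frac N2-\frac N{p+1}\Big)\int Vu^2=-\frac\mu2\int(x\cdot\nabla V)u^2.
\end{multline*}
If $p\ge\frac{3N+2}{N-2}$, the left side is at least $\frac{N-2}4\int|\nabla u|^2$. By Hardy's inequality, the right side is at most $C(V)\mu\int|\nabla u|^2$. This is impossible for small $\mu$.

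To prove (2), we construct a regular solution of (\ref{lim}) for the potential $\mu V$. Let $b_1=G(1)$, and consider
$$
\Delta\omega_\mu=\mu Vh(\omega_\mu)\ \mbox{ in }\R^N,\qquad \omega_\mu\to2b_1\ \mbox{ at infinity}.
$$
Since $h$ is increasing, minimizing a strictly convex functional gives a unique solution with $\omega_\mu-2b_1\in H$. The maximum principle gives $0<\omega_\mu<2b_1$. By the implicit function theorem, $\omega_\mu(x)$ is smooth in $(x,\mu)$. Its derivative in $\mu$ satisfies
$$
\big(-\Delta+\mu Vh'(\omega_\mu)\big)\partial_\mu\omega_\mu=-Vh(\omega_\mu),
$$
so $\partial_\mu\omega_\mu<0$ everywhere.

As $\mu\to\infty$, the subharmonic functions $\omega_\mu$ decrease to an upper semicontinuous subharmonic function $\omega_\infty\ge0$. Take $\eta\in C_c^\infty(\R^N)$ equal to $1$ on $\supp V$. Then
$$
\mu\int Vh(\omega_\mu)=\int\omega_\mu\Delta\eta\le C.
$$
So $\omega_\infty=0$ almost everywhere in $\{V>0\}$.

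Let $x\in\supp V$, and let $\theta>0$ be the upper density of $\{V>0\}$ at $x$. The mean value inequality on small balls and upper semicontinuity give $\omega_\infty(x)\le(1-\theta)\omega_\infty(x)$. Hence $\omega_\infty=0$ on $\supp V$. By Dini's theorem there is $\mu_1$ such that $\omega_\mu<b_1$ on $\supp V$ for all $\mu>\mu_1$.

Since $\partial_\mu\omega_\mu<0$, the set $\{(x,\mu):\omega_\mu(x)=b_1\}$ is the graph of a smooth function $\mu=\mu(x)$ on an open subset of $\R^N$. The level $b_1$ is critical for $\omega_\mu$ exactly when $\mu$ is a critical value of this function. By Sard's theorem, $b_1$ is a regular value of $\omega_\mu$ for almost every $\mu$.

For such a $\mu>\mu_1$, put $\zeta=\omega_\mu-b_1$. Its zero set is nonempty and misses $\supp V$. On $\{\zeta<0\}$ we have $v_\infty=\omega_\mu$, which solves the required equation. On $\{\zeta>0\}$ the potential vanishes, and $v_\infty=2b_1-\omega_\mu$ is harmonic and tends to zero at infinity. Thus $\zeta$ is a regular solution of (\ref{lim}), and Theorem \ref{T1} gives (2).

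\section{Proof of Theorem \ref{T3}}

Take $\kappa=0$ and $V=0$, so that $G$ is the identity. Put $\zeta=1-2U$. Then
$$
v_\infty=1-|\zeta|=2\min\{U,1-U\}.
$$
This function is harmonic away from $\Gamma=\{U=\frac12\}$, and it vanishes on $\partial\Omega$ and at infinity. The set $\Gamma$ is nonempty because $\Omega$ is connected. If $\frac12$ is a regular value of $U$, then $\zeta$ is a regular solution of (\ref{lim}). So (1) follows from Theorem \ref{T1}.

For (2), place the common center at the origin. The function $x\cdot\nabla U$ is harmonic and is not identically zero. It is nonpositive on $\partial\Omega$ by star-shapedness, and it tends to zero at infinity if $\Omega$ is unbounded. By the strong maximum principle it is negative in $\Omega$. Hence $U$ has no critical point.

For (3), let $U_r$ be the capacitary potential of $\Omega_r$. It depends smoothly on small $r\ge0$. Differentiating the boundary conditions shows that $\partial_rU_r$ is harmonic, equals $|\nabla U_r|$ on the moving part of the boundary, and vanishes on $\Sigma_0$ and at infinity. By Hopf's lemma and the maximum principle, $\partial_rU_r>0$ in $\Omega_r$.

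As in Section 3, Sard's theorem now shows that $\frac12$ is a regular value of $U_r$ for almost every small $r$. This proves density. The condition is open, because $U$ varies continuously in $C^1$ near the compact set $\{U=\frac12\}$ under smooth perturbations of $\partial\Omega$. The proof of Theorem \ref{T3} is complete.

\end{document}
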